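\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ex}{\mathrm e}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bd}{\mathbf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
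\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tN}{\tilde N}

\title[Hydrodynamics and fluctuations for a chain with forcing]{Quantitative hydrodynamics, local equilibrium and fluctuations for a chain with thermal and mechanical boundary forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hydrodynamic limit; harmonic chain; stationary state; non-equilibrium fluctuations; Nash inequality}
\subjclass[2020]{82C70, 60K35}

\begin{document}

\begin{abstract}
We study a harmonic chain with random velocity flips, placed between two Langevin thermostats and pulled at one end. For every initial configuration whose energy is of the order of the length $n$ of the chain, the empirical stretch and energy profiles stay within $O(n^{-1/2})$ of the solution of the hydrodynamic equations, in all moments and uniformly in time. This rate is optimal, and we identify the Gaussian fluctuations at that scale. We also prove local equilibrium up to the boundary. All the results hold in the non-equilibrium stationary state as well.
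\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit is a law of large numbers for the conserved quantities of a microscopic system, observed on large scales of space and time \cite{KL}. When energy is conserved and the scaling is diffusive, its proof requires a control of large energies that entropy does not supply. For a harmonic chain with random flips of the velocities, the second moments obey closed equations. Most results on this model rely on that fact, and therefore concern the \emph{expected} energy profile.

Komorowski, Olla and Simon \cite{KOS21} considered the unpinned chain with two thermostats and a constant boundary tension, following their work on the periodic chain \cite{KOS18}. They proved that the expected energy profile, integrated in time, converges to the solution of a nonlinear diffusive system. They assumed a linear bound on the initial relative entropy, a uniform bound on the Fourier transforms of the initial means, and a summability condition on the initial covariances. In \cite{KOS24} they obtained convergence of expectations at fixed times for a chain with one thermostat and a periodic force, again under entropy and decorrelation hypotheses. Lukkarinen \cite{Lu} allowed arbitrary initial data for the expected temperature of a pinned periodic chain.

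Less is known beyond expectations. Simon \cite{Si} proved convergence in probability for the periodic chain started from local Gibbs states; see also \cite{Be} for a related noise. The recent paper \cite{KOS26} proves a time-integrated law of large numbers for the pinned periodic chain, under a fourth-moment condition on the initial Fourier transform, and leaves the unpinned case open. In the stationary state, the mean current was computed by Bernardin and Olla \cite{BO}. Fluctuation equations and long-range stationary correlations were derived informally, for a chain with fixed ends, by Bernardin, Kannan, Lebowitz and Lukkarinen \cite{BKLL}. For a different harmonic model, \cite{GHM} obtains the non-equilibrium fluctuations of the volume and leaves those of the energy open.

The aim of this article is to describe the open chain of \cite{KOS21} down to the scale of its fluctuations, assuming only that the initial energy is $O(n)$. All of this energy may sit on one particle or in one Fourier mode, and the tension may depend on time. We prove:
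\begin{itemize}
\item a law of large numbers with the optimal rate $n^{-1/2}$, uniformly over $t\in[0,\infty)$ (Theorem \ref{t:lln});
\item local equilibrium, with all moments and up to the boundary (Theorem \ref{t:le});
\item a functional central limit theorem for stretch and energy (Theorem \ref{t:clt});
\item the same statements in the stationary state (Corollary \ref{c:ss}).
\end{itemize}

The main new estimate says that the dynamics delocalizes energy. Without forcing, a unit amount of energy, however it is placed initially, leaves only $O(s^{-1/2})$ on any given momentum at time $s$, in every $L^q$ (Proposition \ref{p:deloc}). We obtain this from a Nash inequality for moment tensors of arbitrary order. The flips alone are too degenerate to give such an inequality. Their commutators with the Hamiltonian flow, however, generate all rotations that preserve the total stretch. We use the hypocoercive functional of \cite{DMS}, combined with Nash's argument as in \cite{BDMMS}. A Nash argument for the moments of a randomly rotated vector also appears in random matrix theory \cite{MY}.

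The second ingredient is a Boltzmann--Gibbs principle out of equilibrium (Proposition \ref{p:bg}), which takes the place of the equipartition estimate of \cite{KOS21}. Its block replacement is modelled on the second-order principle of \cite{GJ}; see \cite{HO} for an equilibrium version with degenerate noise. Local equilibrium is proved by running the dynamics backwards, in the spirit of \cite{KMP}. All these arguments use linearity, and we obtain nothing for anharmonic springs.

Section \ref{s:prel} describes the model and Section \ref{s:main} states the results. Section \ref{s:sketch} collects the intermediate estimates, from which the limit theorems are derived in Section \ref{s:proofs}. The averages are studied in Section \ref{s:av} and delocalization in Section \ref{s:deloc}. Section \ref{s:eq} treats equipartition and local equilibrium. The appendices contain two algebraic arguments.

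\section{Preliminaries}\label{s:prel}

\subsection{Open chain of oscillators}
Let $n\ge3$ and $\partial=\{0,n\}$. A configuration of stretches and momenta is
\[
z=(r,p)=(r_1,\dots,r_n,p_0,\dots,p_n)\in\Omega_n=\R^n\times\R^{n+1}.
\]
We put $r_0=0$, $\cE_x=\frac12(p_x^2+r_x^2)$ and $\cH_n=\sum_{x=0}^n\cE_x=\frac12|z|^2$. Fix $\ga,\tg>0$, temperatures $T_0=T_->0$ and $T_n=T_+>0$, and a bounded Lipschitz function $\tau:[0,\infty)\to\R$. In microscopic time $s$ the dynamics is
\begin{equation}\label{sde}
\begin{aligned}
\dd r_x&=(p_x-p_{x-1})\dd s, &&1\le x\le n,\\
\dd p_x&=\nabla r_x\,\dd s-2p_x(s-)\dd N_x+\mathbf 1_{x\in\partial}\big(-\tg p_x\dd s+\sqrt{2\tg T_x}\,\dd B_x\big),&&0\le x\le n.
\end{aligned}
\end{equation}
Here $\nabla r_x=r_{x+1}-r_x$, with $r_{n+1}:=\tau(s/n^2)$. The $N_x$ are Poisson processes of rate $\ga$, the $B_x$ are standard Brownian motions, and all are independent. We denote the generator by $L$ and the macroscopic time by $t=s/n^2$. For constant $\tau$ this is the model of \cite{KOS21}. The initial configuration is deterministic unless stated otherwise. The \emph{homogeneous chain} is \eqref{sde} with $\tau=T_\pm=0$.

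\subsection{Notations}
We write $z_j$ for a generic coordinate, and $u_j=x/n$ if $z_j$ is $r_x$ or $p_x$. The unit vectors of the coordinates $p_x$ and $r_x$ are $\be_x$ and $\bff_x$. For $w\in\Omega_n$, $w^p$ is its momentum part. Set
\begin{gather*}
P_x=\be_x\be_x^\top,\qquad P_\partial=P_0+P_n,\qquad \sigma_x=I-2P_x,\\
\Gamma_x=2\ga+\tg\mathbf 1_{x\in\partial},\qquad \Gamma=\sum_x\Gamma_xP_x,\qquad Z=\sum_x\Gamma_x,\qquad a_x=Z^{-1}\sum_{y<x}\Gamma_y .
\end{gather*}
Thus $a_0=0$, $a_{n+1}=1$ and $a_x=x/n+O(1/n)$.

Let $A$ be the skew-symmetric matrix of the Hamiltonian part of the homogeneous chain, so that $\|A\|\le2$, and let $S_s=\ex^{s(A-\Gamma)}$. With $\tN_x(s)=N_x(s)-\ga s$, the mean $\bar z=\E z$ and the fluctuation $\tilde z=z-\bar z$ satisfy
\begin{equation}\label{mild}
\begin{gathered}
\bar z'=(A-\Gamma)\bar z+\tau\be_n,\qquad \tilde z(s)=\sum_x\int_0^sS_{s-s'}\be_x\,\dd M_x(s'),\\
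\dd M_x=-2p_x(s-)\dd\tN_x+\mathbf 1_{x\in\partial}\sqrt{2\tg T_x}\,\dd B_x .
\end{gathered}
\end{equation}

The homogeneous chain is propagated from time $s'$ to time $s$ by a random contraction $U(s,s')$. It is a product of factors $\ex^{h(A-\tg P_\partial)}$ and of the flips $\sigma_x$ occurring in $(s',s]$. Put $U(s)=U(s,0)$ and $\vartheta(r,p)=(r,-p)$. Since $A^\top=\vartheta A\vartheta$, we have $S_s^\top=\vartheta S_s\vartheta$ and
\begin{equation}\label{rev}
\big(U(s,s-h)^\top\big)_{0\le h\le s}\ \overset{\rm law}{=}\ \big(\vartheta U(h)\vartheta\big)_{0\le h\le s}.
\end{equation}
An integral of $U(s,s')$ against the noise at time $s'$ is an It\^o integral in the reversed time $h=s-s'$.

The norm $\|\cdot\|_q$ is that of $L^q(\mathbb P)$, and $O_q(a)$ is a random variable with $\|\cdot\|_q\lesssim a$. The constants in $\lesssim$, and the constants $c,C>0$, may depend on $q$, on the order $m$ of a tensor, on $\ga,\tg$, and on upper bounds for $T_\pm$, $\|\tau\|_\infty$, $\|\tau'\|_\infty$ and $\cH_n(z(0))/n$. They never depend on $n$. We use the scales
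\[
\Lambda_s=\min\{1+s,n^2\},\qquad \omega(s)^2=n\Lambda_s^{-1/2},\qquad \eta(t)=1+t^{-1/2},
\]
which satisfy $1\le\omega(n^2t)^2\le\eta(t)$.

We use the Burkholder--Rosenthal inequality in Hilbert space, whose constant does not depend on the dimension \cite{MR}. For $q\ge2$ and predictable vectors $g_x,g_b'$, the martingale $\cM=\sum_x\int g_x\dd\tN_x+\sum_{b\in\partial}\int g'_b\dd B_b$ satisfies
\begin{equation}\label{br}
\E\sup|\cM|^q\lesssim\E\Big(\int\Big[\sum_x|g_x|^2+\sum_b|g'_b|^2\Big]\dd s\Big)^{q/2}+\E\int\sum_x|g_x|^q\dd s .
\end{equation}
By Minkowski's inequality it follows that
\begin{equation}\label{br2}
\big\|\sup|\cM|\big\|_q\lesssim\|\alpha\|_{L^2(\dd s)}+\|\alpha\|_{L^\infty(\dd s)},\qquad \alpha^2=\sum_x\|g_x\|_q^2+\sum_b\|g'_b\|_q^2 .
\end{equation}

\section{Hydrodynamic limits: statements of the main results}\label{s:main}

The macroscopic equations on $[0,1]$ are
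\begin{equation}\label{pde}
\begin{aligned}
\partial_tr&=\tfrac1{2\ga}\partial_u^2r,& r(t,0)&=0,& r(t,1)&=\tau(t),\\
\partial_te&=\tfrac1{4\ga}\partial_u^2\big(e+\tfrac12r^2\big),& e(t,0)&=T_-,& e(t,1)&=T_++\tfrac12\tau(t)^2 .
\end{aligned}
\end{equation}
The initial data are $r_0\in L^2$ and a finite measure $e_0\ge r_0^2/2$ on $(0,1)$. Let $\psi_k(u)=\sqrt2\sin(\pi ku)$ and $\mu_k=\pi^2k^2/(4\ga)$ for $k\ge1$. The solution is defined by its sine coefficients:
\begin{equation}\label{modes}
\begin{aligned}
\tfrac{\dd}{\dd t}\la r,\psi_k\ra&=-2\mu_k\la r,\psi_k\ra-\tfrac1{2\ga}\tau\psi_k'(1),\\
\tfrac{\dd}{\dd t}\la e,\psi_k\ra&=-\mu_k\la e+\tfrac12r^2,\psi_k\ra+\tfrac1{4\ga}\big[T_-\psi_k'(0)-(T_++\tau^2)\psi_k'(1)\big].
\end{aligned}
\end{equation}
The temperature $T=e-r^2/2$ solves $\partial_tT=\frac1{4\ga}\partial_u^2T+\frac1{2\ga}(\partial_ur)^2$ with boundary values $T_\pm$.

We use the following standard properties of the heat equation. The functions $r$ and $T>0$ are continuous on $(0,\infty)\times[0,1]$. For bounded data, $\|r(t)\|_{L^2}\lesssim1$ and $\|r(t)\|_{H^1}\lesssim\eta(t)$. If bounded data converge mode by mode, then every sine coefficient converges uniformly in $t\ge0$, and $r(t)$ converges in $L^2$ uniformly in $t\ge\delta>0$. For constant $\tau$, the solution converges exponentially fast, as $t\to\infty$, to
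\begin{equation}\label{ss}
r_{\rm ss}(u)=\tau u,\qquad T_{\rm ss}(u)=T_-+(T_+-T_-)u+\tau^2u(1-u),\qquad e_{\rm ss}=T_{\rm ss}+\tfrac12r_{\rm ss}^2 .
\end{equation}

\subsection{Convergence of the empirical profiles}
Define the random profiles
\[
r^{(n)}(t,u)=r_x(n^2t),\qquad \cE^{(n)}(t,u)=\cE_x(n^2t),\qquad u\in\big(\tfrac{x-1}n,\tfrac xn\big],\quad 1\le x\le n .
\]
Let $(\fr_n,\fe_n)$ solve \eqref{pde} with initial data $(r^{(n)}(0),\cE^{(n)}(0))$. Let $H_{-\alpha}$ be the Hilbert space with norm $|f|_{-\alpha}^2=\sum_kk^{-2\alpha}\la f,\psi_k\ra^2$.

\begin{theorem}[Quantitative hydrodynamic limit]\label{t:lln}
Let $z(0)\in\Omega_n$ be arbitrary and put $K=1+\cH_n(z(0))/n$. For all $q\ge1$ and $t_0\ge0$,
\[
\Big\|\sup_{t\in[t_0,t_0+1]}\Big(\sqrt K\,\big|r^{(n)}(t)-\fr_n(t)\big|_{-4}+\big|\cE^{(n)}(t)-\fe_n(t)\big|_{-4}\Big)\Big\|_q\le\frac{CK}{\sqrt n}.
\]
Moreover, $|\E\cE^{(n)}(t)-\fe_n(t)|_{-4}\le CKn^{-3/5}$ for all $t\ge0$. The constant $C$ does not depend on $n$, $z(0)$, $t_0$ or $t$.
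\end{theorem}

The rate $n^{-1/2}$ is optimal, by Theorem \ref{t:clt} below. We do not claim that the Sobolev index $4$, or the exponent $3/5$ for the mean, is optimal.

\begin{corollary}[Random initial data]\label{c:rand}
Let $z(0)$ be random and independent of the noise. Let $t>0$ and $G\in C[0,1]$.
\begin{enumerate}
\item[(i)] Suppose that $\cH_n(z(0))/n$ is tight, and that the sine coefficients of $r^{(n)}(0)$ and $\cE^{(n)}(0)$ converge in probability to those of $r_0$ and $e_0$. Then $\la r^{(n)}(t),G\ra\to\la r(t),G\ra$ and $\la\cE^{(n)}(t),G\ra\to\la e(t),G\ra$ in probability.
\item[(ii)] Suppose that $\E\cH_n(z(0))=O(n)$ and that, for each $k$, $\la r^{(n)}(0),\psi_k\ra\to\la r_0,\psi_k\ra$ in $L^2(\mathbb P)$ and $\E\la\cE^{(n)}(0),\psi_k\ra\to\la e_0,\psi_k\ra$. Then $\E\la\cE^{(n)}(t),G\ra\to\la e(t),G\ra$.
\end{enumerate}
\end{corollary}

Part (ii) contains the main theorem of \cite{KOS21}, because the covariance hypothesis made there gives $\operatorname{Var}\la r^{(n)}(0),\psi_k\ra=O(n^{-1/2})$. The entropy and spectral hypotheses are not needed.

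\subsection{Local equilibrium and fluctuations}

\begin{assumption}\label{a:init}
The initial configurations satisfy $\cH_n(z(0))=O(n)$, and the sine coefficients of $r^{(n)}(0)$ and $\cE^{(n)}(0)$ converge to those of $r_0$ and $e_0$.
\end{assumption}

Every sequence with energy $O(n)$ has a subsequence satisfying this assumption.

\begin{theorem}[Local equilibrium]\label{t:le}
Under Assumption \ref{a:init}, let $t_n\to t\in(0,\infty]$. If $t=\infty$, assume that $\tau$ is constant and use the profiles \eqref{ss}. Let $x^1_n,\dots,x^J_n$ be distinct sites of $\{1,\dots,n\}$ with $x_n^i/n\to u^i\in[0,1]$. Then the variables $r_{x^i_n}(n^2t_n)$, $p_{x^i_n}(n^2t_n)$, $i\le J$, converge jointly, in law and with all moments, to independent Gaussian variables. Their means are $r(t,u^i)$ and $0$ respectively, and their variances are $T(t,u^i)$.
\end{theorem}

In particular, $\max_{1\le x\le n}|\E\cE_x(n^2t)-e(t,x/n)|\to0$ for every $t>0$.

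Define $\rho^n_t=\sqrt n\,(r^{(n)}(t)-\fr_n(t))$ and $\varepsilon^n_t=\sqrt n\,(\cE^{(n)}(t)-\fe_n(t))$. Let $\dot W_1,\dot W_2$ be independent space-time white noises. Consider the linear system
\begin{equation}\label{spde}
\begin{aligned}
\partial_t\rho&=\tfrac1{2\ga}\partial_u^2\rho-\partial_u\big(\sqrt{T/\ga}\,\dot W_1\big),\\
\partial_t\varepsilon&=\tfrac1{4\ga}\partial_u^2(\varepsilon+r\rho)-\partial_u\big(r\sqrt{T/\ga}\,\dot W_1+(2\ga)^{-1/2}T\,\dot W_2\big),
\end{aligned}
\end{equation}
with Dirichlet conditions, that is, tested against the functions $\psi_k$.

\begin{theorem}[Non-equilibrium fluctuations]\label{t:clt}
Under Assumption \ref{a:init}, for each $t_*>0$ the pair $(\rho^n,\varepsilon^n)$ converges in law in $C([0,t_*];H_{-5}^2)$ to the solution of \eqref{spde} with zero initial data.
\end{theorem}

\subsection{The stationary state}

\begin{corollary}\label{c:ss}
Let $\tau$ be constant. The chain has a unique stationary law, and under this law the following hold.
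\begin{enumerate}
\item[(i)] For all $q$, $|r^{(n)}-r_{\rm ss}|_{-4}+|\cE^{(n)}-e_{\rm ss}|_{-4}=O_q(n^{-1/2})$.
\item[(ii)] The conclusion of Theorem \ref{t:le} holds with the profiles \eqref{ss}.
\item[(iii)] The mean energy current $\mathcal J_n=-\E[p_xr_{x+1}]$, $0\le x<n$, satisfies
\[
n\mathcal J_n\to-\tfrac1{4\ga}\partial_u(T_{\rm ss}+r_{\rm ss}^2)=\tfrac1{4\ga}(T_--T_+-\tau^2).
\]
\item[(iv)] The process $\sqrt n\,(r^{(n)}-r_{\rm ss},\cE^{(n)}-e_{\rm ss})$ converges in law in $C([0,t_*];H_{-5}^2)$ to the stationary solution of \eqref{spde} with coefficients \eqref{ss}. If $G$ is a sine polynomial and $\Delta$ is the Dirichlet Laplacian, then
\begin{align*}
\E\rho(G)^2&=\la T_{\rm ss},G^2\ra-\tau^2\la G,(-\Delta)^{-1}G\ra,\\
\E\varepsilon(G)^2&=\la T_{\rm ss}^2,G^2\ra+(T_+-T_-)^2\la G,(-\Delta)^{-1}G\ra\qquad\text{when }\tau=0 .
\end{align*}
\end{enumerate}
\end{corollary}

Existence, uniqueness and the limit in (iii) were proved in \cite{BO} for the chain without flips at the two end sites. The system \eqref{spde} and the last formula agree with the predictions of \cite{BKLL}, up to the normalization of $\ga$ and the boundary condition for the stretch.

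\section{Sketch of the proof and intermediate results}\label{s:sketch}

We start from two exact identities. They are forms of the fluctuation-dissipation relations used in \cite{BO,BKLL,KOS21}, written so as to include the boundary terms. For sequences $(H_x)_{x=0}^{n+1}$ and $(G_x)_{x=0}^n$, put $g_x=G_x-G_{x-1}$ and
\begin{align*}
R_H&=\sum_{x=1}^nH_xr_x-\sum_{x=0}^n\Gamma_x^{-1}(H_{x+1}-H_x)p_x,\\
F_G&=\sum_{x=0}^n\frac{G_xp_x^2}2+\sum_{x=1}^n\frac{(G_{x-1}+G_x)r_x^2}4-\frac1{4\ga}\sum_{x=1}^ng_x(p_{x-1}+p_x)r_x-\frac{\tg}{8\ga}(g_1p_0^2-g_np_n^2).
\end{align*}
Let $\kappa=(1+\tg^2)/(4\ga\tg)$, $\phi_x=p_x^2+r_xr_{x+1}$ and $\beta_x=p_x^2-\frac12(r_{x+1}-r_x)^2$. Note that
\begin{equation}\label{phi}
\phi_x=\tfrac12(r_x^2+r_{x+1}^2)+\beta_x=\big[\tfrac12p_x^2+\tfrac14(r_x^2+r_{x+1}^2)\big]+\tfrac12(r_xr_{x+1}+\beta_x).
\end{equation}

\begin{lemma}\label{l:id}
We have
\begin{align}
LR_H&=H_{n+1}p_n-H_0p_0-\sum_{x=0}^n\Gamma_x^{-1}(H_{x+1}-H_x)\nabla r_x,\label{LR}\\
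LF_G&=\frac1{4\ga}\Big[\sum_{x=1}^{n-1}(g_{x+1}-g_x)\phi_x+g_1T_--g_n\Big(T_++\tau r_n+\frac{\tau p_n}{\tg}\Big)\Big]\notag\\
&\quad+\tg(G_0-\kappa g_1)(T_--p_0^2)+(G_n+\kappa g_n)\big[\tg(T_+-p_n^2)+\tau p_n\big].\label{LF}
\end{align}
\end{lemma}

The calculation is in Appendix \ref{ap:id}. The second line of \eqref{LF} vanishes under the Robin conditions
\begin{equation}\label{robin}
G_0=\kappa g_1,\qquad G_n=-\kappa g_n .
\end{equation}

To pass from these identities to \eqref{modes} we need the following four estimates. In them $q\ge2$, and in all but Proposition \ref{p:deloc} we assume $\cH_n(z(0))\lesssim n$.

\begin{proposition}[Averages]\label{p:av}
For $s\ge0$,
\[
|\bar z|^2\lesssim n,\qquad|\bar p|^2+|\nabla\bar r|^2\lesssim n\Lambda_s^{-1},\qquad\max_x\bar p_x^2\lesssim n\Lambda_s^{-3/2},\qquad\max_x|\bar r_x|\lesssim\omega(s).
\]
\end{proposition}

\begin{proposition}[Delocalization]\label{p:deloc}
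For $s\ge0$ and $v\in\Omega_n$,
\[
\|U(s)v\|_q+(1+s)^{1/4}\max_x\|\be_x\cdot U(s)v\|_q\lesssim\ex^{-cs/n^2}|v| .
\]
\end{proposition}

\begin{proposition}[Moment bounds]\label{p:mom}
For $s\ge0$ and $w\in\Omega_n$,
\[
\|z(s)\|_q\lesssim\sqrt n,\qquad\max_j\|z_j(s)\|_q\lesssim\omega(s),\qquad\|w\cdot\tilde z(s)\|_q\lesssim\omega(s)|w| .
\]
\end{proposition}

\begin{proposition}[Equipartition]\label{p:bg}
Let $\tilde\beta_x=\beta_x(\tilde z)$. Uniformly in $k\ge1$ and $t\ge0$,
\[
\Big\|\int_0^t\ex^{-\mu_k(t-t')}\frac1n\sum_{x=1}^{n-1}\psi_k\big(\tfrac xn\big)\big(\tilde r_x\tilde r_{x+1}+\tilde\beta_x\big)(n^2t')\,\dd t'\Big\|_q\lesssim kn^{-2/3}\log n .
\]
\end{proposition}

These are proved in Sections \ref{s:av}, \ref{s:deloc} and \ref{ss:bg}, without using Section \ref{s:proofs}. Together they give Theorem \ref{t:lln}. That theorem is used in Section \ref{ss:le} to prove Theorem \ref{t:le}, which in turn identifies the noise in Theorem \ref{t:clt}.

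\section{Proofs of the hydrodynamic limit theorems}\label{s:proofs}

In this section microscopic variables are evaluated at time $n^2t$, and all bounds are uniform in $k$. The dynamics and \eqref{pde} are invariant under the scaling $(z,\tau,T_\pm)\mapsto(z/\sqrt K,\tau/\sqrt K,T_\pm/K)$. For Theorem \ref{t:lln} we may therefore assume $\cH_n(z(0))\le n$. We may also take $q\ge40$. Put
\[
Y(t)=1+|z(n^2t)|^2/n,\qquad \|X\|_{q,*}=\sup_{t_0\ge0}\Big\|\sup_{t\in[t_0,t_0+1]}|X(t)|\Big\|_q .
\]
It\^o's formula for $|z|^2$ and Proposition \ref{p:mom} show that the supremum of $Y$ over a unit interval of microscopic time is $O_q(1)$. Hence
\begin{equation}\label{Y}
\|Y(t)\|_q\lesssim1,\qquad\|Y\|_{q,*}\lesssim n^{2/q}.
\end{equation}

\subsection{Stretch and mechanical energy}
Take $H_x=\psi_k(a_x)$ and $R_k=R_H/n$. Let $r^{\rm int}$ be the piecewise linear function with value $r_x$ at $a_x$, for $0\le x\le n+1$. Both $R_k$ and $\la r^{\rm int},\psi_k\ra$ equal $\la r^{(n)},\psi_k\ra+O(kY/n)$. The sum in \eqref{LR} is exactly $Z^{-1}\int_0^1\psi_k'\,\partial_ur^{\rm int}\dd u$. Integrating by parts and using $n/Z=1/(2\ga)+O(1/n)$, we get
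\[
\dd R_k=\big[-2\mu_kR_k-\tfrac1{2\ga}\tau\psi_k'(1)+O(k^3Y/n)\big]\dd t+\dd\cM_k^r,\qquad
\cM_k^r=-\frac1n\sum_x\frac{H_{x+1}-H_x}{\Gamma_x}M_x .
\]
Comparison with \eqref{modes} gives
\begin{equation}\label{rmode}
\la r^{(n)}(t)-\fr_n(t),\psi_k\ra=\int_0^t\ex^{-2\mu_k(t-t')}\dd\cM_k^r(t')+\mathcal R_k^r(t),
\end{equation}
where $\|\mathcal R^r_k(t)\|_q\lesssim k/n$ and $\|\mathcal R_k^r\|_{q,*}\lesssim kn^{-3/5}$.

Let $\delta_n=\E r^{\rm int}-\fr_n$, which vanishes at $u=0,1$. Taking expectations in \eqref{rmode} gives $|\la\delta_n,\psi_k\ra|\lesssim k/n$. Proposition \ref{p:av} gives $\|\E r^{\rm int}\|_{L^2}\lesssim1$ and $\|\E r^{\rm int}\|_{H^1}\lesssim\eta$. Splitting the sine series at $k=n^{2/3}$ and then interpolating, we obtain
\begin{equation}\label{delta}
|\delta_n|_{-1}\lesssim n^{-2/3},\qquad\|\delta_n\|_{L^2}^2\lesssim n^{-2/3}\eta .
\end{equation}
The function $(\E r^{\rm int}+\fr_n)\psi_k$ has norm $O(k\eta)$ in $H_0^1$. Pairing it with $\delta_n$ gives
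\begin{equation}\label{mech}
\la(\E r^{\rm int})^2-\fr_n^2,\psi_k\ra=O(kn^{-2/3}\eta).
\end{equation}

Put $\tilde r^{(n)}=r^{(n)}-\E r^{(n)}$. By Proposition \ref{p:mom}, for deterministic $f$,
\begin{equation}\label{lin}
\|\la f,\tilde r^{(n)}(t)\ra\|_q\lesssim n^{-1/2}\eta(t)^{1/2}\|f\|_{L^2}.
\end{equation}
We claim that
\begin{multline}\label{expand}
\frac1{2n}\sum_{x=1}^{n-1}\psi_k\big(\tfrac xn\big)(r_xr_{x+1}+\beta_x)=\tfrac12\la\fr_n^2,\psi_k\ra+\la\fr_n\psi_k,\tilde r^{(n)}\ra\\
+\frac1{2n}\sum_{x=1}^{n-1}\psi_k\big(\tfrac xn\big)(\tilde r_x\tilde r_{x+1}+\tilde\beta_x)+O_q(kn^{-2/3}\eta^{3/2}).
\end{multline}
To see this, expand $z=\bar z+\tilde z$. By Proposition \ref{p:av}, the step functions built from $\bar p_x$ and $\nabla\bar r_x$ have $L^2$ norm $O(\eta/n)$. Hence the deterministic part is $\frac12\la(\E r^{\rm int})^2,\psi_k\ra+O(k\eta/n)$, and \eqref{mech} applies. In the linear part, the coefficients differ from those of $\la\fr_n\psi_k,\tilde r^{(n)}\ra$ by step functions of $L^2$ norm $O(kn^{-1/3}\eta)$, by \eqref{delta}. By Proposition \ref{p:mom} this costs $O_q(kn^{-5/6}\eta^{3/2})$.

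\subsection{Treatment of boundary terms}
For $f(t')=\ex^{-\mu_k(t-t')}\tau(t')$ we claim that
\begin{equation}\label{bdry}
\Big\|\int_0^tf\,p_n\,\dd t'\Big\|_q+\Big\|\int_0^tf\,(r_n-\tau)\,\dd t'\Big\|_q\lesssim\frac1n .
\end{equation}
The supremum, the $L^1$ norm and the total variation of $f$ are $O(1)$. By \eqref{LR} with $H=a$,
\[
p_n\,\dd s=\tau Z^{-1}\dd s+\dd R_a+Z^{-1}\sum_x\dd M_x,\qquad\|R_a\|_q\lesssim n .
\]
Multiply by $f$ and integrate in microscopic time. The first term is $O(n)$. The second is $O_q(n)$ after integration by parts. The third is $O_q(\sqrt n)$ by \eqref{br2}. Dividing by $n^2$ proves the first bound.

For the second bound, use $(\tau-r_n)\dd s=\Gamma_np_n\dd s+\dd p_n-\dd M_n$ in the same way. Here the martingale is $O_q(n)$, since $\int f^2\omega^2\dd s\lesssim n^2$.

\subsection{Proof of Theorem \ref{t:lln}}
Take $G_x=\psi_k(x/n)+\alpha_x$, where $\alpha$ is the affine sequence for which \eqref{robin} holds. Solving the two linear equations gives $\alpha_x=O(k/n)$. Consequently
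\[
ng_x=\psi_k'(x/n)+O(k^2/n),\qquad n^2(g_{x+1}-g_x)=-\pi^2k^2\psi_k(x/n)+O(k^3/n),
\]
and $F_k:=F_G/n=\la\cE^{(n)},\psi_k\ra+O(kY/n)$. By \eqref{phi} and \eqref{LF}, the drift of $F_k$ in macroscopic time is
\begin{multline*}
-\mu_k\Big[F_k+\frac1{2n}\sum_{x=1}^{n-1}\psi_k\big(\tfrac xn\big)(r_xr_{x+1}+\beta_x)\Big]+\frac{T_-\psi_k'(0)-(T_++\tau^2)\psi_k'(1)}{4\ga}\\
-\frac{ng_n\tau}{4\ga}\Big(r_n-\tau+\frac{p_n}{\tg}\Big)+O(k^3Y/n).
\end{multline*}
With the convention $g_0=g_{n+1}=0$, its martingale part is
\[
\dd\cM_k^e=\frac1{2\ga n}\sum_xp_x(g_xr_x+g_{x+1}r_{x+1})\,\dd\tN_x+\frac1n\sum_{b\in\partial}\sqrt{2\tg T_b}\,\partial_{p_b}F_G\,\dd B_b .
\]
Insert \eqref{expand} and compare with \eqref{modes}. This yields
\begin{equation}\label{emode}
\la\cE^{(n)}(t)-\fe_n(t),\psi_k\ra=\int_0^t\ex^{-\mu_k(t-t')}\Big[\dd\cM_k^e(t')-\mu_k\la\fr_n\psi_k,\tilde r^{(n)}\ra(t')\,\dd t'\Big]+\mathcal R^e_k(t).
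\end{equation}
The remainder has the form
\[
\mathcal R^e_k(t)=O\big(\tfrac kn(Y(t)+Y(0))\big)+I(t),\qquad I(t)=\int_0^t\ex^{-\mu_k(t-t')}b(t')\dd t',\qquad|b|\lesssim k^3\sqrt n\,Y .
\]
Proposition \ref{p:bg}, \eqref{bdry} and the local integrability of $\eta^{3/2}$ give $\|I(t)\|_q\lesssim k^3n^{-2/3}\log n$. Apply this on a time grid of mesh $n^{-2}$, and use the bound on $b$ between grid points. Since $q\ge40$, we conclude from \eqref{Y} that
\begin{equation}\label{rem}
\|\mathcal R_k^e\|_{q,*}\lesssim k^3n^{-3/5}.
\end{equation}

It remains to bound the martingales. A flip at $x$ changes $\cM^r_k$ and $\cM_k^e$ by $O(kn^{-2}(1+p_x^2+r_x^2+r_{x+1}^2))$. Since $\sum_jz_j^4\le|z|(\sum_jz_j^6)^{1/2}$, Proposition \ref{p:mom} gives
\begin{equation}\label{four}
\Big\|\sum_jz_j(n^2t)^4\Big\|_{q/2}\lesssim n\,\eta(t)^{3/2}.
\end{equation}
So on any unit interval of macroscopic time, the jump part has predictable quadratic variation $O_{q/2}(k^2/n)$. On such an interval we also have, for any $q\ge4$,
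\begin{equation}\label{lyap}
\E\sum|\text{jumps}|^q\lesssim(k/n^2)^q\,n\int\omega^{2q}\dd s\lesssim k^qn^{1-q}.
\end{equation}
The Brownian parts are $O_q(k/n)$, because $|\partial_{p_b}F_G|\lesssim\frac kn(|p_b|+|r_1|+|r_n|)$.

By \eqref{br}, the oscillation of either martingale over a unit interval is therefore $O_q(kn^{-1/2})$. Integrate by parts on each unit interval and sum the exponential weights. The stochastic integrals in \eqref{rmode} and \eqref{emode} then have $\|\cdot\|_{q,*}\lesssim kn^{-1/2}$. By \eqref{lin}, the linear term in \eqref{emode} has $\|\cdot\|_{q,*}\lesssim k^2n^{-1/2}$.

Thus the $k$-th modes are bounded by $Ck^3n^{-1/2}$, and $\sum_kk^{-8}k^6<\infty$ proves the first assertion. The integral in \eqref{emode} has mean zero, so \eqref{rem} proves the second. \qed

\subsection{Proof of Corollary \ref{c:rand}}
Condition on $z(0)$. By Proposition \ref{p:mom} and scaling, the conditional expectation of $z_j(n^2t)^2$ is $O(K\eta(t))$. We may therefore approximate $G$ in $L^1$ by sine polynomials, and it suffices to take $G=\psi_k$.

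Part (i) follows from Theorem \ref{t:lln} and the continuous dependence of \eqref{modes} on the data. For (ii), we have
\[
\E\|\fr_n(t')-r(t')\|_{L^2}^2=\sum_j\ex^{-4\mu_jt'}\,\E\la r^{(n)}(0)-r_0,\psi_j\ra^2 .
\]
This is bounded, and it tends to zero for each $t'>0$. Hence $\E\la\fe_n(t),\psi_k\ra\to\la e(t),\psi_k\ra$ by \eqref{modes}. The error in Theorem \ref{t:lln} is linear in $K$, so it can be integrated over $z(0)$. \qed

\subsection{Proof of Theorem \ref{t:clt}}
Consider the martingales $\sqrt n\,\cM^r_k$ and $\sqrt n\,\cM_k^e$ for finitely many $k$. Up to terms that vanish in $L^1(\dd t\otimes\mathbb P)$, the time derivatives of their predictable covariations are
\[
\frac1n\sum_{x=1}^{n-1}\psi_j'\big(\tfrac xn\big)\psi_k'\big(\tfrac xn\big)\,\pi_x,\qquad
\pi_x=\frac{p_x^2}\ga,\quad\frac{p_x^2(r_x+r_{x+1})}{2\ga},\quad\frac{p_x^2(r_x+r_{x+1})^2}{4\ga},
\]
for the pairs $(r,r)$, $(r,e)$ and $(e,e)$ respectively.

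Fix $t>0$ and apply Theorem \ref{t:le} near two macroscopic points. By dominated convergence, these averages converge in $L^2(\mathbb P)$ to the integrals of $\psi_j'\psi_k'$ against
\[
T/\ga,\qquad rT/\ga,\qquad (T^2+2r^2T)/(2\ga).
\]
These are the covariances of the noises in \eqref{spde}. Estimate \eqref{four} allows integration in time down to $0$, and \eqref{lyap} with $q=4$ gives the Lindeberg condition. The martingale central limit theorem \cite[Chapter VIII, Section 3]{JS} then gives joint convergence to the continuous Gaussian martingales of \eqref{spde}.

Multiplied by $\sqrt n$, the remainders in \eqref{rmode} and \eqref{emode} vanish uniformly on $[0,t_*]$. By \eqref{lin}, we may replace $\fr_n\psi_k$ in \eqref{emode} by a finite sine expansion of $r\psi_k$, with an arbitrarily small error. Also $\sqrt n\la\tilde r^{(n)},\psi_j\ra=\rho^n(\psi_j)+O(j/\sqrt n)$. Hence any finite set of modes converges in $C[0,t_*]$ to the mild solution of \eqref{spde}. The $H_{-4}$ bound of Theorem \ref{t:lln} makes the remaining modes uniformly small in $H_{-5}$. \qed

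Since $T>0$, both $\rho_t(\psi_1)$ and $\varepsilon_t(\psi_1)$ have positive variance for $t>0$. This shows that the rate in Theorem \ref{t:lln} is optimal.

\subsection{Proof of Corollary \ref{c:ss}}
Two solutions driven by the same noise differ by $U(s)$ applied to their initial difference. By Proposition \ref{p:deloc}, the dynamics is thus an exponential contraction in every Wasserstein distance. This gives a unique stationary law, and Proposition \ref{p:mom} passes to it.

Couple the stationary chain with the chain started at $0$. After the macroscopic time $t_n=n$, their difference is exponentially small in $n$. So (i) and (ii) follow from Theorems \ref{t:lln} and \ref{t:le}.

For (iv), use \eqref{rmode} and \eqref{emode} at times $t_n+t$. The noise before time $t_n-R$ contributes $O_q(\ex^{-cR})$ to each rescaled mode. On $[t_n-R,t_n+t_*]$ the proof of Theorem \ref{t:clt} applies, with the case $t=\infty$ of Theorem \ref{t:le}. Now let $R\to\infty$.

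To compute the variances, let $G_t=\ex^{t\Delta/(2\ga)}G$. Then $\E\rho(G)^2=\ga^{-1}\int_0^\infty\la T_{\rm ss},(G_t')^2\ra\dd t$, while
\[
\tfrac{\dd}{\dd t}\la T_{\rm ss},G_t^2\ra=-\ga^{-1}\la T_{\rm ss},(G_t')^2\ra+(2\ga)^{-1}\la T_{\rm ss}'',G_t^2\ra .
\]
Integrating in $t$ and using $T_{\rm ss}''=-2\tau^2$ gives the first formula. The second follows in the same way, with $T_{\rm ss}^2$ and $\ex^{t\Delta/(4\ga)}$.

For (iii), stationarity gives $\E p_n=\tau/Z$, $\E r_n=\tau a_n$ and $\mathcal J_n=-\tg(T_+-\E p_n^2)-\tau\E p_n$. Taking $G_x=x+\kappa$ in \eqref{LF} yields
\[
4\ga(n+2\kappa)\mathcal J_n=T_--T_+-\tau^2\big(a_n+(\tg Z)^{-1}\big),
\]
and (iii) follows. \qed

\section{Dynamics of the averages}\label{s:av}

\begin{lemma}\label{l:wave}
Let $(r,p)(s)=S_sv$ or $S_s^\top v$, with $r_0=r_{n+1}=0$. Put $V_0=|p(0)|^2+|\nabla r(0)|^2$. Then $\int_0^\infty|p|^2\dd s\lesssim|v|^2$, and
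\begin{gather}
|r|^2+(1+s)\big(|p|^2+|\nabla r|^2\big)+(1+s)^{3/2}\max_xp_x^2\lesssim\ex^{-cs/n^2}|v|^2,\label{w1}\\
\max_xp_x^2\lesssim V_0(1+s)^{-1/2},\qquad\max_xr_x^2\lesssim|v|V_0^{1/2}.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to treat $z=S_sv$, for which $r'=-\nabla^\top p$ and $p'=\nabla r-\Gamma p$. We have $(|z|^2)'=-2p\cdot\Gamma p$ and $(p\cdot\nabla r)'=|\nabla r|^2-\Gamma p\cdot\nabla r-|\nabla^\top p|^2$. So for small $\alpha>0$,
\[
\big(|z|^2-\alpha\,p\cdot\nabla r\big)'\le-c\big(|p|^2+|\nabla r|^2\big).
\]
Hence $\int_0^\infty(|p|^2+|\nabla r|^2)\dd s\lesssim|v|^2$. Since $|r|\lesssim n|\nabla r|$, we also get $|z(s)|^2\lesssim\ex^{-cs/n^2}|v|^2$.

The function $V=\frac12p\cdot\Gamma p+p\cdot p'+\frac1{2\ga}|z'|^2$ is comparable to $|p|^2+|\nabla r|^2$. It satisfies
\[
V'=|p'|^2-|\nabla^\top p|^2-\ga^{-1}p'\cdot\Gamma p'\le-|z'|^2 .
\]
Both $V$ and $|z'|$ are nonincreasing. Therefore $V(s)\lesssim|v|^2/(1+s)$ and $|z'(s)|^2\lesssim V(s/2)/(1+s)$.

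Next, $\min_x|p_x|\lesssim|z'|$. Indeed, if $p$ changes sign, then $\min_x|p_x|\le|\nabla^\top p|$. Otherwise the bound follows from $\sum_x\Gamma_xp_x=-\sum_xp_x'$. Summing the increments of $p_x^2$ gives
\[
\max_xp_x^2\lesssim|z'|^2+|p||\nabla^\top p|\lesssim V^{1/2}|z'|\lesssim V(s/2)(1+s)^{-1/2}.
\]
Similarly $\max_xr_x^2\le2|r||\nabla r|$. This proves \eqref{w2}. Applying the polynomial bounds to $S_{s/2}v$ over a time $s/2$ gives \eqref{w1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:av}]
Let $z_*(s)$ have coordinates $r_x=\tau a_x$ and $p_x=\tau/Z$, where $\tau=\tau(s/n^2)$. Then $(A-\Gamma)z_*+\tau\be_n=0$ and $|z_*'|\lesssim n^{-3/2}$. Hence
\[
\bar z(s)=z_*(s)+S_s\big(z(0)-z_*(0)\big)-\int_0^sS_{s-s'}z_*'(s')\,\dd s' .
\]
The first three bounds are immediate for $z_*$, and follow from \eqref{w1} for the other two terms. The fourth follows from $\max_x\bar r_x^2\le2|\bar r||\nabla\bar r|$.
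\end{proof}

We record one more consequence. Let $y(s)=(1+s)^{-1/4}$ or $y=\omega$, and put $\alpha(s')=|(S^\top_{s-s'}w)^p|\,y(s')$. Then
\begin{equation}\label{conv}
\|\alpha\|_{L^2(0,s)}+\|\alpha\|_{L^\infty(0,s)}\lesssim y(s)|w| .
\end{equation}
For the first choice of $y$, use $\int_0^\infty|(S_h^\top w)^p|^2\dd h\lesssim|w|^2$ when $s'\ge s/2$, and $|(S_{s-s'}^\top w)^p|^2\lesssim|w|^2/(1+s)$ when $s'\le s/2$. The second choice follows, since $\omega(s)$ is comparable to $1+\sqrt n(1+s)^{-1/4}$.

\section{Delocalization and moment bounds}\label{s:deloc}

\subsection{Moment tensors and their dissipation}
We work with symmetric tensors in $\Omega_n^{\otimes m}$, with the Euclidean product $\la\cdot,\cdot\ra$ and norm $|\cdot|$. For a matrix $B$, let $\hat B=\sum_{i=1}^mI\otimes\dots\otimes B\otimes\dots\otimes I$, so that $\|\hat B\|\le m\|B\|$.

The operator $\cN=\frac12\sum_x(1-\sigma_x^{\otimes m})$ is diagonal in the product basis. It counts the momentum coordinates that occur an odd number of times. Let $\Pi$ be the projection onto $\{\cN\ge1\}$, so that $\Pi\le\cN\le m\Pi$. The tensor $X(s)=\E(U(s)v)^{\otimes m}$ solves $X'=\cL X$, where
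\[
\cL=\hat A-2\ga\cN-\tg\hat P_\partial .
\]
Define
\[
\cD(X)=|\Pi X|^2+|\hat AX|^2,\qquad\cD_\partial(X)=\cD(X)+|\hat P_\partial X|^2 .
\]

\begin{lemma}\label{l:hypo}
There is a quadratic form $\mathcal Q$, comparable to $|\cdot|^2$, with the following property. Suppose that $X'=\cL X+B$, where $|\la B,X^\sharp\ra|\le\lambda\cD(X^\sharp)^{1/2}$ for all symmetric $X^\sharp$. Then
\[
\mathcal Q(X)'\le-c\,\cD_\partial(X)+C\lambda^2 .
\]
The same statement holds for the adjoint $\cL^*$.
\end{lemma}

\begin{proof}
Write $X_1=\Pi X$ and $X_0=X-X_1$. The operator $\hat A$ changes the parity of the number of momentum indices, so $(1-\Pi)\hat A(1-\Pi)=0$. First let $B=0$. Then
\begin{align*}
(|X|^2)'&\le-4\ga|X_1|^2-\tfrac{2\tg}m|\hat P_\partial X|^2,\\
\la X_1,\hat AX_0\ra'&=|\hat AX_0|^2+O\big(|X_1||\hat AX_0|+|X_1|^2+|X_1||\hat P_\partial X|\big).
\end{align*}
So $\mathcal Q=|X|^2-\alpha\la X_1,\hat AX_0\ra$ works for small $\alpha>0$.

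Taking $X^\sharp=B$ shows that $|B|\lesssim\lambda$. The source therefore adds $O(\lambda\cD(X)^{1/2})$ to $\mathcal Q(X)'$, which is absorbed by Young's inequality. For $\cL^*$, replace $A$ by $-A$.
\end{proof}

Write $v\wedge w=vw^\top-wv^\top$. For $1\le x\le n-1$, put
\[
\bd_x=(\bff_x-\bff_{x+1})/\sqrt2,\qquad K_x=\tfrac12(A-\sigma_xA\sigma_x)=\sqrt2\,\bd_x\wedge\be_x .
\]
Since $\sigma_x^{\otimes m}$ is an isometry, $2|\hat K_xX|\le|(\sigma_x^{\otimes m}-1)\hat AX|+|\hat A(\sigma_x^{\otimes m}-1)X|$. Moreover $\sum_x|(\sigma_x^{\otimes m}-1)X|^2=4\la X,\cN X\ra$. Hence
\begin{equation}\label{local}
\sum_{x=1}^{n-1}\Big(|(\sigma_x^{\otimes m}-1)X|^2+|\hat K_xX|^2\Big)\lesssim\cD(X).
\end{equation}
For a symmetric matrix $Q$ we have $\hat K_xQ=K_xQ-QK_x$. Its entries in the directions $(\bd_x,\be_x)$ and $(\bff_y,\be_x)$ give
\begin{equation}\label{entries}
\sum_{x=1}^{n-1}\Big[(\be_x\cdot Q\be_x-\bd_x\cdot Q\bd_x)^2+\sum_{y\ne x,x+1}(\bff_y\cdot Q\bd_x)^2\Big]\lesssim\cD(Q).
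\end{equation}

\subsection{A Nash estimate}
For $3\le\ell\le n$, partition $\{1,\dots,n\}$ into intervals $I$ with $\ell\le|I|\le2\ell$. Let $\Phi$ be the orthogonal projection onto the configurations with $p=0$ and $r$ constant on each $I$. Let
\[
W_I=\operatorname{span}\{\be_x:x\in I\setminus\{n\}\}\oplus\operatorname{span}\{\bff_x-\bff_y:x,y\in I\},\qquad N_I=\dim W_I\ge\ell .
\]
The space $\Omega_n$ is the orthogonal sum of the $W_I$ and of the ranges of $\Phi$ and $P_\partial$. We write $v_I$ for the projection of $v$ onto $W_I$.

Let $O$ act by independent Haar rotations $O_I\in SO(W_I)$, as the identity on the range of $\Phi$, and as zero on the range of $P_\partial$. Then $\cP=\E\,O^{\otimes m}$ is an orthogonal projection, and
\begin{equation}\label{O}
Ov\cdot w=\Phi v\cdot\Phi w+\sum_IO_Iv_I\cdot w_I .
\end{equation}
The following Poincar\'e inequality is proved in Appendix \ref{ap:poinc}.

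\begin{lemma}\label{l:poinc}
For symmetric $X$ we have $|X-\cP X|^2\lesssim\ell^2\,\cD_\partial(X)$, uniformly in $\ell$.
\end{lemma}

The stretch is conserved, so its long waves must be bounded separately.

\begin{lemma}\label{l:low}
If $\sum_j|v_j|\le1$, then $\|\Phi U(s)v\|_q\lesssim\ell^{-1/4}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
A unit vector $w$ in the range of $\Phi$ has $V_0\lesssim1/\ell$. Apply Lemma \ref{l:wave} to $S_s^\top w$ and take the supremum over $w$. This gives
\[
|\Phi S_sv|^2\lesssim\ell^{-1/2},\qquad\max_x|\Phi S_s\be_x|^2\lesssim\min\{\ell^{-1}(1+s)^{-1/2},(1+s)^{-3/2}\}.
\]
The last function is at most $\ell^{-1}$, and its integral is $O(\ell^{-1/2})$. Now apply \eqref{br} to the projection by $\Phi$ of \eqref{mild} for the homogeneous chain. There $\sum_xp_x^2\le1$ pathwise, so the two terms of \eqref{br} are $O(\ell^{-q/4})$ and $O(\ell^{-(q-1)/2})$.
\end{proof}

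\begin{proposition}\label{p:nash}
Let $\sum_j|v_j|\le1$ and $X(s)=\E(U(s)v)^{\otimes m}$. For $s\le n^2$,
\[
|X(s)|^2+\int_s^\infty\cD_\partial(X(s'))\,\dd s'\lesssim(1+s)^{-m/4}.
\]
\end{proposition}

\begin{proof}
Let $\zeta,\zeta'$ be independent copies of $U(s)v$, independent of $O$. Then $|\cP X|^2=\la\cP X,X\ra=\E(O\zeta\cdot\zeta')^m$.

A coordinate $\theta$ of a uniform unit vector in $\R^N$ satisfies $\E\ex^{\lambda\theta}\le\ex^{\lambda^2/(2N)}$. Given $\zeta$ and $\zeta'$, the sum in \eqref{O} is therefore sub-Gaussian, with variance parameter $\sum_I|\zeta_I|^2|\zeta_I'|^2/N_I\le1/\ell$. By Lemma \ref{l:low}, $\E|\Phi\zeta\cdot\Phi\zeta'|^m\le(\E|\Phi\zeta|^m)^2\lesssim\ell^{-m/2}$. With Lemma \ref{l:poinc} we obtain the Nash inequality
\[
|X|^2\lesssim\ell^2\,\cD_\partial(X)+\ell^{-m/2},\qquad3\le\ell\le n .
\]

By Lemma \ref{l:hypo}, $\mathcal Q'\le-c\ell^{-2}\mathcal Q+C\ell^{-2-m/2}$, and we may assume $c\le1$. Choose $\ell=\lfloor\sqrt{cs/m}\rfloor$, which is admissible for $s_*\le s\le n^2$ with a constant $s_*$. Then $(s^m\mathcal Q)'\lesssim s^{m-1-m/4}$, and so $\mathcal Q\lesssim(1+s)^{-m/4}$. The bound on the integral follows from Lemma \ref{l:hypo}.
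\end{proof}

\subsection{Proof of Proposition \ref{p:deloc}}
Let $|v|=1$ and $z(s)=U(s)v$.

\emph{Step 1: decay of the energy.} The sequence $G_x=x(n-x)+\kappa(n-1)$ satisfies \eqref{robin}, and $|F_G|\lesssim n^2|z|^2$. So \eqref{LF} gives $\E\int_0^s\sum_{x=1}^{n-1}\phi_x\,\dd s'\lesssim n^2$. Put $\beta=\sum_{x=1}^{n-1}\beta_x$. By \eqref{entries} and Lemma \ref{l:hypo} with $m=2$, we have $\int_0^s|\E\beta|\,\dd s'\lesssim\sqrt{ns}$. Furthermore,
\[
\tfrac12|r|^2\le\sum_{x=1}^{n-1}\phi_x-\beta,\qquad|p|^2\le\beta+2|r|^2+p_0^2+p_n^2,\qquad2\tg\int_0^\infty(p_0^2+p_n^2)\,\dd s\le1 .
\]
Since $|z|$ is nonincreasing, we get $s\,\E|z(s)|^2\lesssim n^2+\sqrt{ns}$. Thus $\E|z(Cn^2)|^2\le\frac12$ for a large constant $C$. Iterating, and using $|z|^q\le|z|^2$, we obtain $\|U(s)v\|_q\lesssim\ex^{-cs/n^2}$.

\emph{Step 2: from one momentum to another.} Let $m\ge q$ be even and $s\le n^2$. By independence,
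\[
\E\big(\be_y\cdot U(2s)\be_x\big)^m=\big\la\E(U(2s,s)^\top\be_y)^{\otimes m},\E(U(s)\be_x)^{\otimes m}\big\ra .
\]
By \eqref{rev} and Proposition \ref{p:nash}, this is $O((1+s)^{-m/4})$. Hence $\|\be_y\cdot U(s)\be_x\|_q\lesssim(1+s)^{-1/4}$ for $s\le n^2$.

\emph{Step 3: general $v$.} By \eqref{rev}, $\be_x\cdot U(s)v$ has the law of $-w\cdot U(s)\be_x$, where $w=\vartheta v$. By \eqref{mild},
\[
w\cdot U(s)\be_x=(S_s^\top w)^p_x-2\sum_y\int_0^s(S^\top_{s-s'}w)^p_y\,\big(\be_y\cdot U(s'-)\be_x\big)\,\dd\tN_y(s').
\]
For $s\le n^2$ this is $O_q((1+s)^{-1/4})$, by \eqref{w1}, \eqref{br2}, \eqref{conv} and Step 2. For $s>n^2$, condition on time $s-n^2$ and use Step 1. This gives the bound $Cn^{-1/2}\ex^{-cs/n^2}$, which is the claim after decreasing $c$. \qed

\subsection{Proof of Proposition \ref{p:mom}}
With $z_*$ as in Section \ref{s:av}, Duhamel's formula gives
\[
z(s)=z_*(s)+U(s)\big(z(0)-z_*(0)\big)-\int_0^sU(s,s')z_*'(s')\,\dd s'+\xi(s),
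\]
where
\[
\xi(s)=\int_0^sU(s,s')\Big[-\frac{2\tau}Z\sum_x\be_x\,\dd\tN_x(s')+\sum_{b\in\partial}\sqrt{2\tg T_b}\,\be_b\,\dd B_b(s')\Big].
\]
Let $|w|=1$ and $w(h)=U(s,s-h)^\top w$. Given the flips, the Brownian part of $w\cdot\xi$ is Gaussian with variance
\[
2\tg\sum_bT_b\int_0^sw_b^p(h)^2\,\dd h\le\max T_\pm .
\]
By \eqref{br}, \eqref{rev} and Proposition \ref{p:deloc}, the Poisson part has $q$-th moment at most $Cn^{-q}(n^q+n^2)$. Thus $\|w\cdot\xi\|_q\lesssim1$, and so $\|\xi\|_q\lesssim\sqrt n$.

Apply Proposition \ref{p:deloc} to the other terms. We get $\|z(s)\|_q\lesssim\sqrt n$ and
\[
\|p_x(s)\|_q\lesssim1+\sqrt n\,(1+s)^{-1/4}+n^{-3/2}\int_0^\infty h^{-1/4}\ex^{-ch/n^2}\dd h\lesssim\omega(s).
\]
The bound on $w\cdot\tilde z$ now follows from \eqref{mild}, \eqref{br2} and \eqref{conv}. Together with Proposition \ref{p:av}, it gives the bound on $r_x$. \qed

\section{Equipartition and local equilibrium}\label{s:eq}

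\subsection{Proof of Proposition \ref{p:bg}}\label{ss:bg}

\begin{lemma}\label{l:time}
Let $B$ be a symmetric matrix such that $|\la B,Q\ra|\le\lambda\cD(Q)^{1/2}$ for all symmetric $Q$. Let $0\le s_0\le s_1\le s_0+\Lambda_{s_0}$, and let $f$ be deterministic with $|f|\le1$. Then
\[
\Big\|\int_{s_0}^{s_1}f\;\tilde z\cdot B\tilde z\,\dd s\Big\|_q\lesssim n^{3/2}\lambda .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_{s_0}$, $\omega=\omega(s_0)$ and $\chi=\lambda\sqrt\Lambda$. The required bound is $\sqrt n\,\omega^2\chi$. Solve $-Q'=\cL^*Q+fB$ with $Q(s_1)=0$. By Lemma \ref{l:hypo},
\begin{equation}\label{Q}
\sup_s|Q(s)|^2+\int_{s_0}^{s_1}\cD_\partial(Q)\,\dd s\lesssim\chi^2 .
\end{equation}
Put $Q_x=\be_x\cdot Q\be_x$ and $v_x=Q\be_x-Q_x\be_x$, so that $\sum_x|v_x|^2\le|\Pi Q|^2$. It\^o's formula for $\tilde z\cdot Q\tilde z$ gives
\begin{align*}
\int f\,\tilde z\cdot B\tilde z\,\dd s={}&(\tilde z\cdot Q\tilde z)(s_0)+4\ga\int\sum_xQ_x\bar p_x^2\,\dd s+8\ga\int\sum_xQ_x\bar p_x\tilde p_x\,\dd s+2\tg\sum_bT_b\int Q_b\,\dd s\\
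&+\Big[4\sum_x\int p_x(Q_x\bar p_x-v_x\cdot\tilde z)\,\dd\tN_x+2\sum_b\sqrt{2\tg T_b}\int\be_b\cdot Q\tilde z\,\dd B_b\Big].
\end{align*}
We bound the five terms in turn, using \eqref{Q} and Propositions \ref{p:av} and \ref{p:mom}.

(1) Expanding along the rows $Q_{j\cdot}$ of $Q$, the first term has norm at most $C\omega^2\sum_j|Q_{j\cdot}|\lesssim\sqrt n\,\omega^2\chi$.

(2) The second is at most $C\chi\int|\bar p|\max_x|\bar p_x|\,\dd s\lesssim\chi n\Lambda^{-1/4}\le\sqrt n\,\omega^2\chi$.

(3) Let $h=\sum_xQ_x\bar p_x\be_x$. Then $\int|h|^2\dd s\lesssim\chi^2n\Lambda^{-1/2}=\chi^2\omega^2$. Solve $-w'=(A-\Gamma)^\top w+h$ with $w(s_1)=0$. Since $h$ has only momentum components, the energy estimate gives $\sup|w|^2+\int|w^p|^2\dd s\lesssim\int|h|^2\dd s$. Therefore, by \eqref{br2},
\[
\int h\cdot\tilde z\,\dd s=(w\cdot\tilde z)(s_0)+\sum_x\int w^p_x\,\dd M_x=O_q(\omega^2\chi).
\]

(4) Let $\Theta$ be the diagonal matrix with entries $T_-+(T_+-T_-)u_j$. Then
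\[
\cL\Theta=\hat A\Theta-2\tg\sum_bT_bP_b,\qquad\Pi\hat A\Theta=\hat A\Theta,\qquad\cD(\Theta)=|\hat A\Theta|^2\lesssim1/n .
\]
Differentiating $\la Q,\Theta\ra$ shows that the fourth term equals
\[
\int\big(\la Q,\hat A\Theta\ra+f\la B,\Theta\ra\big)\dd s-\la Q(s_0),\Theta\ra=O\big(\chi\sqrt{\Lambda/n}+\chi\sqrt n\big)=O(\sqrt n\,\chi).
\]

(5) For the martingale, apply \eqref{br2} with $\alpha^2\lesssim\omega^4\cD_\partial(Q)+\omega^2\chi^2\max_x\bar p_x^2$. This gives $O_q(\omega^2\chi)$.
\end{proof}

We now prove Proposition \ref{p:bg}. Let $\ell=\lfloor n^{2/3}\rfloor$. For $\ell\le x\le n-\ell$, put
\[
r_x^-=\frac1\ell\sum_{i=0}^{\ell-1}r_{x-i},\qquad r_x^+=\frac1\ell\sum_{i=1}^{\ell}r_{x+i}.
\]
Let $B$ be the symmetric matrix of the quadratic form
\[
\sum_{x=1}^{n-1}\psi_k\big(\tfrac xn\big)\beta_x+\sum_{x=\ell}^{n-\ell}\psi_k\big(\tfrac xn\big)\big(r_xr_{x+1}-r_x^-r_x^+\big).
\]
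By \eqref{entries}, the pairing of the first sum with $Q$ is $O(\sqrt n\,\cD(Q)^{1/2})$.

For the second sum, telescope the entries $\bff_y\cdot Q\bff_{y'}$ along the path from $(x,x+1)$ to $(x,x+i')$ and then to $(x-i,x+i')$, where $0\le i<\ell$ and $1\le i'\le\ell$. After averaging over $i,i'$ and summing over $x$, each edge has total weight $O(1)$. Only $O(n\ell)$ edges are used, and they all lie strictly above the diagonal. By \eqref{entries} and the Cauchy--Schwarz inequality, Lemma \ref{l:time} applies with $\lambda\lesssim\sqrt{n\ell}$.

Cut the microscopic time axis at the points $s_0=0$, $s_{i+1}=s_i+\Lambda_{s_i}$. There are $O(\log n)$ intervals before time $n^2$, and the later ones have length $n^2$. Summing the exponential weights, the contribution of $B$ to the integral in Proposition \ref{p:bg} is
\[
O_q\big(n^{-3}\cdot n^{3/2}\sqrt{n\ell}\,\log n\big)=O_q(n^{-2/3}\log n).
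\]

Two terms remain. By Proposition \ref{p:mom}, $\|\tilde r_x^-\tilde r_x^+\|_q\lesssim\eta/\ell$, so these products contribute $O_q(1/\ell)$. At the $O(\ell)$ sites near the boundary we have $|\psi_k|\lesssim k\ell/n$, so they contribute $O_q(k\ell^2/n^2)$. Both contributions are $O_q(kn^{-2/3})$. \qed

\subsection{Proof of Theorem \ref{t:le}}\label{ss:le}
Here the constants may also depend on $t$ and on the points $u^i$. Put $s=n^2t_n$. By Proposition \ref{p:av}, $\max_x|\bar p_x(s)|\to0$. By \eqref{delta} and the $H^1$ bounds, $\max_x|\bar r_x(s)-r(t,x/n)|\to0$. It remains to treat $\tilde z(s)$.

Let $w$ be a fixed linear combination of the coordinate vectors under consideration. Group its terms as $w=\sum_iw^i$, where $w^i$ collects the sites converging to $u^i$, and the points $u^i$ are now distinct. By polarization and the method of moments, it suffices to prove the following: the moments of $w\cdot\tilde z(s)$, up to any fixed order $m_*$, converge to those of a centered Gaussian variable of variance $\sum_i|w^i|^2T(t,u^i)$.

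Fix a small $\epsilon>0$. Put $w(h)=U(s,s-h)^\top w$, define $w^i(h)$ in the same way, and let $X_m(h)=\E\,w(h)^{\otimes m}$. The form $\cD_\partial$ is invariant under $\vartheta^{\otimes m}$. So by \eqref{rev} and Proposition \ref{p:nash}, we can choose $h\in[\epsilon n^2,2\epsilon n^2]$ with
\begin{equation}\label{goodh}
\cD_\partial(X_m(h))\lesssim h^{-1-m/4}\qquad\text{for all }m\le m_* .
\end{equation}
Passing to a subsequence, we assume that $h/n^2$ converges.

\emph{Step 1: localization.} Put $J_b(w)=2\tg\int_0^hw_b^p(h')^2\dd h'$ for $b\in\partial$. Then $|w|^2=|w(h)|^2+J_0(w)+J_n(w)$, and the same holds for each $w^i$.

Suppose that $u^i\in(0,1)$, and let $\delta=\epsilon^{1/4}$. Take a smooth $G$ with $0\le G\le1$, $G(u^i)=1$ and $|G''|\lesssim\delta^{-2}$, supported within distance $\delta$ of $u^i$. Apply \eqref{LF} to the homogeneous chain with $G_x=G(x/n)$. We get
\begin{equation}\label{loc}
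\limsup_n\E\Big[|w^i|^2-\sum_{j:|u_j-u^i|\le\delta}w^i_j(h)^2\Big]\lesssim\epsilon\delta^{-2}=\sqrt\epsilon .
\end{equation}
The expression in brackets is nonnegative. It bounds both $J_0(w^i)+J_n(w^i)$ and the part of $|w^i(h)|^2$ located farther than $\delta$ from $u^i$.

Suppose next that $u^i=0$, and take $G_x=(x+\kappa)/n$. Then $LF_G\le-\tg p_n^2$ for the homogeneous chain, so $\E[\sum_ju_jw_j^i(h)^2+J_n(w^i)]\to0$. For any $\delta'>0$, Proposition \ref{p:nash} with $m=2$ gives
\[
\E\sum_{j:u_j\le\delta'}w_j^i(h)^2\lesssim\sqrt{\delta'n}\,h^{-1/4}\le\sqrt{\delta'}\,\epsilon^{-1/4}.
\]
Letting $n\to\infty$ and then $\delta'\to0$, we get $\E|w^i(h)|^2\to0$. Hence $J_0(w^i)\to|w^i|^2$ in probability. The case $u^i=1$ is symmetric.

\emph{Step 2: the recent noise.} Duhamel's formula gives
\[
w\cdot\tilde z(s)=w(h)\cdot\tilde z(s-h)+\int_{s-h}^sw(s-s')\cdot\Big[-2\sum_x\bar p_x\be_x\,\dd\tN_x+\sum_b\sqrt{2\tg T_b}\,\be_b\,\dd B_b\Big].
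\]
Since $\max_x|\bar p_x|\lesssim1/n$ on this interval, the Poisson integral is $O_q(\sqrt\epsilon)+o(1)$. Given the flips and the past before $s-h$, the Brownian integral is centered Gaussian with variance $\sum_bT_bJ_b(w)$. By Step 1, it can be replaced by a centered Gaussian variable of variance
\[
\sum_{i:u^i\in\{0,1\}}|w^i|^2T(t,u^i),
\]
independent of $w(h)$ and $\tilde z(s-h)$. The error in $L^q$ vanishes when $n\to\infty$ and then $\epsilon\to0$.

\emph{Step 3: averaging over rotations.} The vectors $w(h)$ and $\zeta=\tilde z(s-h)$ are independent. So $\E(w(h)\cdot\zeta)^m=\la X_m(h),\E\zeta^{\otimes m}\ra$. If $\zeta'$ is an independent copy of $\zeta$, then Proposition \ref{p:mom} gives
\[
|\E\zeta^{\otimes m}|^2=\E(\zeta\cdot\zeta')^m\lesssim\E|\zeta'|^m\lesssim n^{m/2}.
\]
Partition $\{1,\dots,n\}$ into a fixed number $R$ of nearly equal blocks, so that $\ell=\lfloor n/R\rfloor$. By Lemma \ref{l:poinc} and \eqref{goodh},
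\[
\big|\E(w(h)\cdot\zeta)^m-\E(Ow(h)\cdot\zeta)^m\big|\lesssim\ell\,h^{-1/2-m/8}n^{m/4}\lesssim R^{-1}\epsilon^{-1/2-m/8}.
\]

Expand $Ow(h)\cdot\zeta$ by \eqref{O}. The first term is $O_q(\ell^{-1/4})$, by Lemma \ref{l:low} and Proposition \ref{p:mom}. The other terms are
\[
|w(h)_I|\,\big(|\zeta_I|^2/N_I\big)^{1/2}\,\theta_I .
\]
Here the $\theta_I$ are independent of each other and of $(w(h),\zeta)$. Each is $\sqrt{N_I}$ times a coordinate of a uniform unit vector, so it converges with all moments to a standard Gaussian variable.

Theorem \ref{t:lln} extends to indicator functions of intervals, by Proposition \ref{p:mom} and approximation in $L^1$. Subtracting the mechanical energy with \eqref{delta} and \eqref{lin}, we find that $|\zeta_I|^2/N_I$ converges in every $L^q$ to the average $T_I$ of $T(t-\lim h/n^2,\cdot)$ over the macroscopic block. So the moments of $Ow(h)\cdot\zeta$ are asymptotically those of a centered Gaussian variable with the random variance $\sum_I|w(h)_I|^2T_I$.

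Let $n\to\infty$, then $R\to\infty$, and then $\epsilon\to0$. By Step 1, Lemma \ref{l:low} and the continuity of $T$, this variance tends in every $L^q$ to $\sum_{i:u^i\in(0,1)}|w^i|^2T(t,u^i)$. Adding the Gaussian variable of Step 2 completes the proof. \qed

\appendix

\section{Proof of Lemma \ref{l:id}}\label{ap:id}

Identity \eqref{LR} follows by summation by parts from $Lr_x=p_x-p_{x-1}$ and $Lp_x=\nabla r_x-\Gamma_xp_x$.

Let $E_G$ denote the first two sums in $F_G$, and put $j_x=-\frac12(p_{x-1}+p_x)r_x$. Direct calculation gives
\begin{align*}
LE_G&=\sum_{x=1}^ng_xj_x+G_n\tau p_n+\tg\sum_{b\in\partial}G_b(T_b-p_b^2),\\
Lj_x&=-\tfrac12(\phi_x-\phi_{x-1})-2\ga j_x+\tfrac{\tg}2\big(\mathbf 1_{x=1}p_0r_1+\mathbf 1_{x=n}p_nr_n\big),\\
Lp_0^2&=2p_0r_1+2\tg(T_--p_0^2),\qquad Lp_n^2=2p_n(\tau-r_n)+2\tg(T_+-p_n^2).
\end{align*}
Here $\phi_0=p_0^2$ and $\phi_n=p_n^2+\tau r_n$. Since $F_G=E_G+\frac1{2\ga}\sum_xg_xj_x-\frac{\tg}{8\ga}(g_1p_0^2-g_np_n^2)$, the terms $j_x$, $p_0r_1$ and $p_nr_n$ cancel. After a summation by parts we are left with
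\begin{align*}
LF_G={}&\frac1{4\ga}\Big[\sum_{x=1}^{n-1}(g_{x+1}-g_x)\phi_x+g_1p_0^2-g_n(p_n^2+\tau r_n)\Big]\\
&+\tg\Big(G_0-\frac{\tg g_1}{4\ga}\Big)(T_--p_0^2)+\Big(G_n+\frac{\tg g_n}{4\ga}\Big)\big[\tg(T_+-p_n^2)+\tau p_n\big].
\end{align*}
In the first line, write $p_b^2=T_b-(T_b-p_b^2)$. Since $\kappa=\frac{\tg}{4\ga}+\frac1{4\ga\tg}$, this gives \eqref{LF}. \qed

\section{Proof of Lemma \ref{l:poinc}}\label{ap:poinc}

Let $\cP_I$ be the average over $SO(W_I)$. The projection $\cP$ is the product of the commuting orthogonal projections $\cP_I$ and $(I-P_\partial)^{\otimes m}$. Hence
\[
|X-\cP X|^2\le|\hat P_\partial X|^2+\sum_I|X-\cP_IX|^2 .
\]
Let $\cD_I$ be the part of the sum in \eqref{local} with $x\in I\setminus\{n\}$. It suffices to show that $|X-\cP_IX|^2\lesssim\ell^2\cD_I$.

For an orthogonal matrix $g$ and a skew-symmetric matrix $B$, put $[g]=|g^{\otimes m}X-X|$ and $\{B\}=|\hat BX|$. Then
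\[
[gg']\le[g]+[g'],\qquad[g^{-1}]=[g],\qquad[\ex^B]\le\{B\}.
\]
For $B,B'$ of bounded norm we also have
\begin{equation}\label{rules}
\{gBg^{-1}\}\lesssim\{B\}+[g],\qquad\{BB'-B'B\}\lesssim\{B\}+\{B'\}.
\end{equation}
For orthonormal vectors $v,v',v''$, the commutator of $v\wedge v'$ and $v'\wedge v''$ is $v\wedge v''$.

The exchange of $r_x$ and $r_{x+1}$ is the matrix $\sigma_x\exp(\pi K_x/\sqrt2)$. Its cost $[\cdot]$ is therefore at most $C([\sigma_x]+\{K_x\})$. Let $x_0=\min I$ and $\be=\be_{x_0}$. Take $y<y'$ in $I\cup\{1+\max I\}$ with $y'\le n$. There is a permutation $g$ of the stretches that sends $(x_0,x_0+1)$ to $(y,y')$ and uses each exchange with $x\in I\setminus\{n\}$ at most twice. By the Cauchy--Schwarz inequality, $[g]^2\lesssim\ell\cD_I$. Since $g$ fixes $\be$, conjugating $K_{x_0}$ by $g$ gives
\[
\{(\bff_y-\bff_{y'})\wedge\be\}^2\lesssim\ell\cD_I .
\]
For $x\in I\setminus\{x_0,n\}$, the matrix $\be_x\wedge\be$ is the commutator of $\be_x\wedge\bd_x$ and $\bd_x\wedge\be$. So \eqref{rules} gives $\{\be_x\wedge\be\}^2\lesssim\ell\cD_I$ as well.

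Let $v_1=\be,v_2,\dots,v_{N_I}$ be an orthonormal basis of $W_I$. Computing the trace on $W_I$ of the quadratic form $v\mapsto\{v\wedge\be\}^2$, we find
\[
\sum_i\{v_i\wedge\be\}^2=\sum_{x\in I\setminus\{n\}}\{\be_x\wedge\be\}^2+\frac1{|I|}\sum_{y<y'\in I}\{(\bff_y-\bff_{y'})\wedge\be\}^2\lesssim\ell^2\cD_I .
\]
Taking commutators once more yields $\sum_{i<i'}\{v_i\wedge v_{i'}\}^2\lesssim\ell^3\cD_I$.

The left side equals $\la X,\mathcal CX\ra$, where $\mathcal C=-\sum_{i<i'}(\widehat{v_i\wedge v_{i'}})^2$ is self-adjoint. Identify symmetric tensors with homogeneous polynomials. Then $-\mathcal C$ is the spherical Laplacian in the variables of $W_I$. The eigenvalues of $\mathcal C$ are therefore among the numbers $j(j+N_I-2)$, $j\ge0$, and its kernel is the range of $\cP_I$. Thus
\[
(N_I-1)\,|X-\cP_IX|^2\le\la X,\mathcal CX\ra\lesssim\ell^3\cD_I .
\]
Since $N_I\ge\ell$, the lemma follows. \qed

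\end{document}
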